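\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[square]{natbib}
\numberwithin{equation}{section}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\GG}{{\mathbb G}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\argmax}{argmax}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\sign}{sign}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{col}{Corollary}
\newtheorem{example}{Example}

\title{An integral test for Grenander's estimator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Delta_n=\widehat f_n(t_0)-f(t_0)$ be the error of the Grenander estimator at any point $t_0>0$ where the decreasing density $f$ is positive and continuous. We show that if $n^\gamma\delta_n$ is non-increasing for some $\gamma>0$ and $p_n=P(|\Delta_n|>\delta_n)$, then
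\[
P(|\Delta_n|>\delta_n\ \text{i.o.})=0\ \text{or}\ 1
\quad\text{according as}\quad
\sum_n\frac{p_n}{n}\log\frac{e}{p_n}<\infty\ \text{or}\ =\infty .
\]
The test holds for all $\delta_n\downarrow0$ under a doubling condition on $f$, but not in general. We also obtain a law of the iterated logarithm, with its exact constant, at every such point. For smooth $f$ with $f'(t_0)<0$ the series is explicit and involves the first zero of the Airy function. The proofs use a rearrangement of the sample and a hypercontractive inequality for symmetric statistics.
\end{abstract}

\section{Introduction: Grenander's estimator at a fixed point}

Let $X_1,X_2,\ldots$ be independent with distribution function $F$ and non-increasing density $f$ on $(0,\infty)$. The maximum likelihood estimator $\widehat f_n$ of \cite{Gre} consists of the left-hand slopes of the smallest concave function lying above the empirical distribution function $\FF_n$. We fix $t_0>0$ and put $\Delta_n\equiv\widehat f_n(t_0)-f(t_0)$.

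When $f(t_0)>0$, $f'(t_0)<0$ and $f'$ is continuous near $t_0$, \cite{PR} and \cite{Gro85} showed that
\begin{equation}\label{Zn}
Z_n\equiv\frac{n^{1/3}\Delta_n}{|4f(t_0)f'(t_0)|^{1/3}}\ \rightarrow_d\ \ZZ\equiv\argmax_t\{W(t)-t^2\},
\end{equation}
where $W$ is two-sided Brownian motion. Under the same hypotheses \cite{DWW} proved the law of the iterated logarithm (LIL)
\begin{equation}\label{DWW}
\limsup_{n\to\infty}Z_n/z_n^*=1\quad\text{a.s.},\qquad z_n^*\equiv(\tfrac32\log\log n)^{1/3}.
\end{equation}
We know of no sharper almost sure result at a point. For fixed large $n$ much more is available. \cite{GXZ} obtained Cram\'er-type moderate deviations for Grenander-type estimators. Limit distributions under other local behavior are given by \cite{Wri} for power laws in monotone regression, by \cite{CD} for flat regions, and by \cite{AH} for jumps, where the estimator is inconsistent. \cite{Cat} found a rate of convergence in probability at an arbitrary continuity point.

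We extend (\ref{DWW}) in two directions. We replace the limit superior by a test that decides whether a given boundary is crossed infinitely often, and we remove all smoothness assumptions. In the smooth case the test shows, for instance, that
\[
\limsup_{n\to\infty}z_n^*\,(Z_n-z_n^*)=2^{-2/3}a_1\approx-1.473\quad\text{a.s.},
\]
where $a_1$ is the largest zero of the Airy function. Thus the boundary $z_n^*$ is crossed only finitely often.

\section{An integral test and a law of the iterated logarithm}

Throughout we assume only that \emph{$f(t_0)>0$ and $f$ is continuous at $t_0$}. For $0<\delta<f(t_0)$ let
\[
V_+(\delta)\equiv\int_0^{t_0}(f(t_0)+\delta-f(t))_+^2\,dt,\qquad
V_-(\delta)\equiv\int_{t_0}^\infty(f(t)-f(t_0)+\delta)_+^2\,dt,
\]
\[
I_\pm(\delta)\equiv\frac{V_\pm(\delta)}{2f(t_0)(1-h_\pm)},\qquad
h_\pm\equiv P\big(f(X_1)=f(t_0),\ \pm(t_0-X_1)>0\big).
\]
Thus $h_\pm=0$ unless $f$ is constant on one side of $t_0$. The functions $I_\pm$ are positive and continuous, and $I_\pm(\delta)/\delta^2$ is non-decreasing. Let $\omega(s)\equiv\sup_{|t-t_0|\le s}|f(t)-f(t_0)|$ for $s<t_0$, and $\omega(s)\equiv\infty$ otherwise. The sequence
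\[
r_n\equiv\inf\big\{r>0:\ \omega\big(f(t_0)/(nr^2)\big)\le r\big\}\ \downarrow\ 0
\]
is a variant of the rate in \cite{Cat}. If $f'(t_0)<0$, then $r_n\asymp n^{-1/3}$.

\begin{thm}\label{T1}
Let $\delta_n\downarrow0$, $p_n\equiv P(|\Delta_n|>\delta_n)$ and $\Sigma\equiv\sum_n n^{-1}p_n\log(e/p_n)$.
\begin{itemize}
\item[(i)] If $\Sigma=\infty$, then $P(|\Delta_n|>\delta_n\ \text{i.o.})=1$.
\item[(ii)] If $\Sigma<\infty$, then $P(|\Delta_n|>\delta_n\ \text{i.o.})=0$, provided that at least one of the following holds:

{\rm(R1)} $n^{\gamma_0}\delta_n$ is non-increasing for some $\gamma_0>0$;

{\rm(R2)} $V_\pm(2\delta)=O(V_\pm(\delta))$ as $\delta\downarrow0$.
\item[(iii)] If $\liminf\delta_n/r_n>0$, then (i) and (ii) also hold with $|\Delta_n|$ replaced everywhere by $\Delta_n$, or by $-\Delta_n$. In this case (i) needs only $\delta_n\to0$.
\end{itemize}
\end{thm}

Condition (R1) places no restriction on $f$. Condition (R2) places none on the boundary, and it holds under the hypotheses of (\ref{DWW}). In Section~\ref{sec:counter} we show that (ii) is false if both are dropped. The next theorem needs neither.

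\begin{thm}\label{T2}
For large $n$ define $\eps_n^\pm$ by $nI_\pm(\eps_n^\pm)=\log\log n$, and let $\eps_n\equiv\max(\eps_n^+,\eps_n^-)$. Then
\[
\limsup_{n\to\infty}\frac{|\widehat f_n(t_0)-f(t_0)|}{\eps_n}=1\quad\text{almost surely.}
\]
Moreover, for each sign, $\limsup\pm\Delta_n/\eps_n^\pm\le1$ almost surely, with equality if $\liminf\eps_n^\pm/r_n>0$.
\end{thm}

Both proofs start from the switching relation, written so as to cover the two signs at once. By a change of scale we may take $f(t_0)=1$. Fix $\sigma\in\{+1,-1\}$ and write $V,I,h$ for $V_\sigma,I_\sigma,h_\sigma$. Put $U_i\equiv F(X_i)$ and $\theta\equiv F(t_0)$ if $\sigma=1$, and $U_i\equiv1-F(X_i)$ and $\theta\equiv1-F(t_0)$ if $\sigma=-1$. Then $0<\theta<1$. Let $\GG_n$ be the empirical measure of the uniform variables $U_1,\ldots,U_n$, and let $\varphi$ be $f$ in the new coordinate, so that $\varphi(U_i)=f(X_i)$. Define
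\[
\nu_n(J)\equiv\sigma(\GG_n(J)-|J|),\qquad
\mu_\delta\equiv\sigma\Big(\frac{1+\sigma\delta}{\varphi}-1\Big),\qquad
D_n(u,v)\equiv\nu_n(u,v]-\int_u^v\mu_\delta .
\]
The function $\mu_\delta$ is non-decreasing on $(0,1)$ with $\mu_\delta(\theta)=\delta$, and it is affine and increasing in $\delta$.

Call $v\in[\theta,1)$ a \emph{witness} at time $n$ and level $\delta$ if $\inf_{0<u\le\theta}D_n(u,v)>0$. Note that $\sigma D_n(u,v)$ is an increment of $Y(t)=\FF_n(t)-(1+\sigma\delta)t$. By the switching relation of \cite{Gro85}, almost surely $\Delta_n>\delta$ (for $\sigma=1$) if and only if $\max_{t\ge t_0}Y>\max_{t\le t_0}Y$, and $\Delta_n<-\delta$ (for $\sigma=-1$) if and only if the reverse strict inequality holds. Hence, up to a null set,
\[
\{\sigma\Delta_n>\delta\}=\{\text{there is a witness at time $n$ and level $\delta$}\}.
\]
We write $p(n,\delta)$ for the probability of this event. With $\theta_1\equiv(1+\theta)/2$ and $R\equiv(\theta_1,1]$, put
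\[
M^+\equiv\sup_{\theta\le v\le\theta_1}D_n(\theta,v),\qquad
M^-\equiv\sup_{0<u\le\theta}\{-D_n(u,\theta)\},\qquad
\Phi_n\equiv M^+-M^- .
\]
Then $\Phi_n>0$ if and only if there is a witness $v\le\theta_1$.

We need two elementary facts. For fixed $K>0$, the measure of $\{u\le\theta:\mu_\delta(u)>-K\delta\}$ tends to $h$ as $\delta\downarrow0$, and $\varphi=1+O(\delta)$ on this set. It follows that
\begin{equation}\label{s}
s\equiv\delta^{-2}\int_0^\theta(\mu_\delta)_+^2\to h,\qquad I(\delta)\sim\frac{\delta^2s}{2(1-s)} .
\end{equation}
Since $\partial\mu_\delta/\partial\delta=1/\varphi$, it also follows that for fixed $\lambda>0$ and $0<2\beta<\lambda'-\lambda$, and all small $\delta$,
\begin{equation}\label{shift}
(\mu_{\lambda\delta}+2\beta\delta)_+\le(\mu_{\lambda'\delta})_+\quad\text{on }(0,\theta].
\end{equation}

Fix $B\ge1$ and call $(n,\delta)$ \emph{admissible} if $r_n/B\le\delta\le\delta_0$. Here $\delta_0>0$ is sufficiently small. Both $\delta_0$ and the positive constants $c,C$ may depend on $f,t_0,B$ and other fixed parameters, but never on $n$ or $\delta$. For an admissible pair $\omega(1/(4B^2n\delta^2))\le2B\delta$, and in particular $n\delta^2\ge c$. So there is a constant $c_1\in(0,1]$ such that, with
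\[
\kappa\equiv\frac1{n\delta},\qquad\ell\equiv\frac{c_1}{n\delta^2},\qquad J_0\equiv(\theta,\theta+\ell],
\]
we have
\begin{equation}\label{adm}
\ell\le\tfrac14\min(\theta,1-\theta),\qquad\mu_\delta\le C\delta\ \text{ on }J_0 .
\end{equation}

The following bounds are proved in Section~\ref{sec:bounds}.

\begin{lemma}\label{L1}
Fix $0<\eta\le1$ and $K\ge0$.
\begin{itemize}
\item[(a)] For $0<a\le1$ and $y>0$, the probability that $|\nu_j(J)|>y+a|J|$ for some $j\ge n$ and some interval $J$ whose closure contains $\theta$ is at most $Ce^{-cnay}$, with universal constants.
\item[(b)] For $\delta\le\delta_0$, \ $P(\sigma\Delta_j>\delta\text{ for some }j\ge n)\le Ce^{-(1-\eta)nI(\delta)}$.
\item[(c)] For admissible $(n,\delta)$, \ $P(\Phi_n>K\kappa)\ge c\,e^{-(1+\eta)nI((1+\eta)\delta)}$.
\item[(d)] There are constants $0<H'<H''$ such that $P(\Phi_n>K\kappa)\ge ce^{-H'n\delta^2}$ for admissible $(n,\delta)$, while for all $\delta\le\delta_0$
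\[
P(\text{there is a witness $v>\theta_1$ at some time }j\ge n)\le Ce^{-H''n\delta^2}.
\]
\end{itemize}
\end{lemma}

\begin{proof}[\bf Proof of Theorem \ref{T1}]
We first prove (iii). In Steps 1 and 2 we have $p_n=p(n,\delta_n)$, and after discarding finitely many terms all pairs $(n,\delta_n)$ are admissible.

\emph{Step 1: divergence.} Let $A_n\equiv\{\Phi_n>0\}$ at level $\delta_n$, $q_n\equiv P(A_n)$ and $L_n\equiv\log(e/q_n)$. By Lemma~\ref{L2} below, $cp_n\le q_n\le p_n$, so $\sum L_nq_n/n=\infty$. By Lemma~\ref{L1}(d), $L_n\le Cn$.

Let $\Gamma\equiv\exp(k\min(\Phi_k,0))\ge1_{A_k}$. This is a symmetric function of $U_1,\ldots,U_k$, and changing one argument changes $\log\Gamma$ by at most $1$. By Lemma~\ref{L2}, for small $\delta_k$,
\[
E\Gamma=\int_0^\infty e^{-y}P(\Phi_k>-y/k)\,dy\le Cq_k\int_0^\infty e^{-y+C\delta_ky}\,dy\le Cq_k .
\]
Let $j\le k$, $t\equiv\log(k/j)$ and $\zeta\equiv c_0\min(1,t)$. Since $\Gamma\le1$, H\"older's inequality and Lemma~\ref{L4} below give
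\[
P(A_j\cap A_k)\le q_j^{1/2+\zeta}\,\|E(\Gamma\mid U_1,\ldots,U_j)\|_{1/(1/2-\zeta)}\le C(q_jq_k)^{1/2+\zeta}.
\]
Also, Hoeffding's decomposition shows that $\Var E(g\mid U_1,\ldots,U_j)\le(j/k)\Var g$ for every symmetric square integrable $g(U_1,\ldots,U_k)$; see \cite{DKS}. Hence $\Cov(1_{A_j},1_{A_k})\le e^{-t/2}\sqrt{q_jq_k}$. The geometric mean of the two bounds yields, for all $j,k$,
\[
\Cov(1_{A_j},1_{A_k})\le C\sqrt{q_jq_k}\,\pi_{jk},\qquad
\pi_{jk}\equiv e^{-c(L_j+L_k)\min(1,t)-t/4},\quad t=|\log(k/j)| .
\]
Now $\sum_k\pi_{jk}/k\le C(1/j+1/L_j)\le C/L_j$. Thus $S_N\equiv\sum_{j\le N}(L_j/j)1_{A_j}$ satisfies
\[
\Var S_N\le C\sum_{j,k\le N}\frac{L_j^2q_j+L_k^2q_k}{jk}\,\pi_{jk}\le C\,ES_N .
\]
Since $ES_N\to\infty$, Chebyshev's inequality shows that the increasing sequence $S_N$ tends to infinity almost surely. Hence $A_n$ occurs infinitely often.

\emph{Step 2: convergence.} Under (R1) put $\gamma\equiv\min(\gamma_0,1)/2$ and $\delta_k^*\equiv\delta_k$. Under (R2) put $\gamma\equiv0$ and $\delta_k^*\equiv2\delta_k$. In both cases
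\begin{equation}\label{reg}
\delta_j\ge\delta_k\big(1+\gamma(k-j)/j\big)\quad\text{for }k/2\le j\le k .
\end{equation}
Let $x_k\equiv\max\{x_0,kI(\delta_k^*)\}$, with $x_0$ from Lemma~\ref{L3} below. Then $x_k/k\downarrow0$. By Lemma~\ref{L1}(b), and (R2) in the second case, $x_k\le C\log(e/p_k)$.

Put $T(k)\equiv\sum_{m\le k}x_m/m$ and ${\cal B}_i\equiv\{k:i\le T(k)<i+1\}$. For $j\in{\cal B}_i$ and $k\in{\cal B}_{i+1}$ we have $(k-j)x_k/k\le T(k)-T(j)<2$. For large $i$ we also have $\sum_{k\in{\cal B}_{i+1}}x_k/k\ge1/2$. So (\ref{reg}) and Lemma~\ref{L3} give, for any fixed $K'$,
\[
P(\sigma\Delta_j>\delta_j\text{ for some }j\in{\cal B}_i)
\le C\min_{k\in{\cal B}_{i+1}}(p_k+e^{-K'x_k})
\le C\sum_{k\in{\cal B}_{i+1}}\frac{x_k}{k}(p_k+e^{-K'x_k}).
\]
We have $\sum x_kp_k/k\le C\Sigma<\infty$. For the other terms, choose an integer $N\ge1$ such that $2\delta_m\le\delta_k^*$ whenever $m\ge Nk$. By Lemma~\ref{L1}(c) with $\eta=1$, $p_m\ge ce^{-4Nx_k}$ for $Nk\le m\le2Nk$. With $K'=4N+1$ we obtain
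\[
\sum_k\frac{x_k}{k}e^{-K'x_k}\le C\sum_k\frac1{k^2}\sum_{m=Nk}^{2Nk}p_m\le C\sum_m\frac{p_m}m<\infty .
\]
The Borel--Cantelli lemma completes the proof of (iii).

\emph{Step 3: the absolute error.} The function $p\log(e/p)$ is increasing and subadditive on $[0,1]$. So $\Sigma$ converges if and only if both one-sided series do. If $\delta_n\ge r_n/8$ eventually, (i) and (ii) therefore follow from (iii).

Suppose instead that $\delta_n<r_n/8$ for infinitely many $n$. By the definition of $r_n$, $\omega(4/(nr_n^2))>r_n/2$. As $f$ is monotone, one of the integrands defining $V_\pm(r_n/2)$ vanishes outside an interval of length $4/(nr_n^2)$. Thus, for all large $n$,
\begin{equation}\label{rn}
\min\{V_+(r_n/2),V_-(r_n/2)\}\le1/n .
\end{equation}
For $n\le k\le2n$ the pair $(k,r_n/8)$ is admissible with $B=8$, so Lemma~\ref{L1}(c) and (\ref{rn}) give $P(|\Delta_k|>r_n/8)\ge c$. Hence $p_k\ge c$ throughout infinitely many blocks $[n,2n]$. Then $\Sigma=\infty$ and $P(|\Delta_n|>\delta_n\ \text{i.o.})\ge c$. This probability is $1$ by the Hewitt--Savage law.
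\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T2}]
Let $\eta>0$ be small and $n_i\equiv\lceil(1+\eta)^i\rceil$. By Lemma~\ref{L1}(b) and the monotonicity of $I(\delta)/\delta^2$,
\[
P\big(\sigma\Delta_j>(1+\eta)^2\eps^\sigma_{n_{i+1}}\text{ for some }j\ge n_i\big)
\le C(\log n_{i+1})^{-(1-\eta)(1+\eta)^3+o(1)} .
\]
This is summable in $i$. Since $\eps_n^\sigma$ is eventually decreasing, the upper bounds follow.

By (\ref{rn}), $\eps_n\ge r_n/2$ for large $n$. Hence $\delta_n\equiv(1+\eta)^{-2}\eps_n$ is admissible. Lemma~\ref{L1}(c), applied with a sign for which $\eps_n^\sigma=\eps_n$, gives $p_n\ge c/\log n$. So $\Sigma=\infty$, and Theorem~\ref{T1}(i) applies. The one-sided lower bound follows in the same way from Theorem~\ref{T1}(iii).
\end{proof}

The next lemma is the main step. It says that a shift of order $\kappa$ changes the tail of $\Phi_n$ by a bounded factor, however small that tail is.

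\begin{lemma}\label{L2}
Fix $K\ge0$. For admissible $(n,\delta)$ and all $y\ge0$,
\[
P(\Phi_n>-y\kappa)\le Ce^{Cy}P(\Phi_n>K\kappa),\qquad p(n,\delta)\le CP(\Phi_n>K\kappa).
\]
\end{lemma}

\begin{proof}[\bf Proof]
It suffices to show that
\begin{equation}\label{step}
P(\Phi_n>w-\kappa)\le CP(\Phi_n>w)+Ce^{-H'n\delta^2}\quad\text{for all }w\le K\kappa .
\end{equation}
Indeed, by Lemma~\ref{L1}(d) the last term can be absorbed into the one before it. Iteration then gives the first claim, and the second follows from $p(n,\delta)\le P(\Phi_n>0)+Ce^{-H''n\delta^2}$.

By Hoeffding's inequality, each of $|\nu_n(\theta,1]|$ and $|\nu_n(R)|$ exceeds $\sqrt{H'}\delta$ with probability at most $2e^{-H'n\delta^2}$. Condition on the points in $(0,\theta]$, and suppose that $|\nu_n(\theta,1]|\le\sqrt{H'}\delta$. The number of points in $J_0$ is then binomial, with mean $n\ell+O(1/\delta)$ and variance of exact order $\delta^{-2}$. By the Berry--Esseen theorem, $\nu_n(J_0)/\kappa$ falls in any fixed interval of positive length with probability at least $c$. By (\ref{adm}), $\int_{J_0}\mu_\delta\le C\kappa$. So $M^+>(K+1)\kappa$ with conditional probability at least $c$. Under our conditioning $M^-$ is fixed, so this event and $\{\Phi_n>w-\kappa\}$ are nested. Therefore
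\[
P(\Phi_n>w-\kappa)\le CP({\cal E})+2e^{-H'n\delta^2},\qquad
{\cal E}\equiv\{\Phi_n>w-\kappa,\ M^+>(K+1)\kappa\}.
\]

The event ${\cal E}$ depends only on the points in $(0,\theta_1]$. Condition on these, and suppose that $|\nu_n(R)|\le\sqrt{H'}\delta$. Let $S\equiv(1-\ell,1]\subset R$ and
\[
{\cal E}'\equiv\Big\{2\kappa\le\nu_n(S)\le3\kappa,\ \ \sup_{0\le t\le\ell}\big|\nu_n(1-t,1]-(t/\ell)\nu_n(S)\big|\le\kappa\Big\}.
\]
The first condition has conditional probability at least $c$, as before. Given the number of points in $S$, which is then $(c_1+o(1))\delta^{-2}$, the second has probability at least $c$ by Kolmogorov's limit theorem. Hence $P({\cal E})\le CP({\cal E}\cap{\cal E}')+2e^{-H'n\delta^2}$.

Now rearrange the sample. Translate $S$ onto $(\theta-\ell,\theta]$, translate $(\ell,\theta]$ onto $(0,\theta-\ell]$, and translate $(0,\ell]$ onto $S$. The result is again a uniform sample, whose statistics we mark with a tilde. Clearly $\widetilde M^+=M^+$. On ${\cal E}'$, using $\delta\ell\le\kappa$ and the monotonicity of $\mu_\delta$,
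\begin{align*}
-\widetilde D_n(\theta-t,\theta)&\le\delta t-\nu_n(1-t,1]\le\kappa&&(0\le t\le\ell),\\
-\widetilde D_n(u,\theta)&\le\delta\ell-\nu_n(S)-D_n(u+\ell,\theta)\le M^--\kappa&&(0<u\le\theta-\ell).
\end{align*}
On ${\cal E}\cap{\cal E}'$ we thus have $\widetilde\Phi_n\ge\min(M^+-\kappa,\Phi_n+\kappa)>w$. This proves (\ref{step}).
\end{proof}

\begin{lemma}\label{L3}
Fix $0\le\gamma\le1/2$ and $K'>0$. Let $\delta^*\equiv\delta$ if $\gamma>0$ and $\delta^*\equiv2\delta$ if $\gamma=0$. There is $x_0\ge4$, not depending on $K'$, such that for admissible $(k,\delta)$ and $x\ge\max\{x_0,kI(\delta^*)\}$,
\[
P\Big(\sigma\Delta_j>\delta\big(1+\gamma(k-j)/j\big)\text{ for some }j\in[k-2k/x,k]\Big)\le C\big(p(k,\delta)+e^{-K'x}\big).
\]
\end{lemma}

\begin{proof}[\bf Proof]
Choose $x_0\ge4$ with $(1-2/x_0)H''\ge H'$, and let $\kappa=1/(k\delta)$. Let $\tau$ be the first $j$ for which the event occurs. Let $v$ be the first rational, in a fixed enumeration, that is a witness at time $\tau$ and level $\delta'\equiv\delta(1+\gamma(k-\tau)/\tau)$. It is also a witness at level $\delta$.

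By Lemma~\ref{L1}(d), $v>\theta_1$ has probability at most $Cp(k,\delta)$. If $\int_\theta^v\mu_\delta>K''x\kappa$, then
\[
\nu_\tau(\theta,v]>\int_\theta^v\mu_\delta\ge\tfrac12K''x\kappa+\tfrac12\delta(v-\theta).
\]
By Lemma~\ref{L1}(a) this has probability at most $Ce^{-K'x}$ when $K''$ is large.

In the remaining case we show that $\Phi_k>-C\kappa$, at level $\delta$, with conditional probability at least $1/2$ given $U_1,\ldots,U_\tau$. Lemma~\ref{L2} then finishes the proof. We may assume that $m\equiv k-\tau\ge1$. Let $\nu'$ be the analogue of $\nu_m$ for $U_{\tau+1},\ldots,U_k$. Since $k\mu_\delta=\tau\mu_{\delta'}+m\mu_{(1-\gamma)\delta}$,
\begin{equation}\label{new}
kD_k(u,v)\ge m\nu'(u,v]-m\int_u^v\mu_{(1-\gamma)\delta}\quad\text{for all }u\le\theta .
\end{equation}
By (\ref{shift}) there is a fixed $\beta\in(0,1)$ such that on $(0,\theta]$
\[
\mu_{(1-\gamma)\delta}+\beta\delta\le(\mu_{\delta^*})_+-\beta\delta\le(\mu_{\delta^*})_+^2/(4\beta\delta).
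\]
On $(\theta,v]$ the left side is at most $2\mu_\delta$. Using (\ref{s}), $I(\delta^*)\le x/k$, $\int_\theta^v\mu_\delta\le K''x\kappa$ and $m\le2k/x$, we get
\[
m\int_u^v\mu_{(1-\gamma)\delta}\le C/\delta-m\beta\delta(v-u).
\]
By Lemma~\ref{L1}(a), with conditional probability at least $1/2$ we have $m\nu'(u,v]\ge-C/\delta-m\beta\delta(v-u)$ for all $u\le\theta$. The right side of (\ref{new}) is then at least $-C/\delta$, as required.
\end{proof}

\begin{lemma}\label{L4}
There is a universal $c_0\in(0,1/6]$ with the following property. Let $\Gamma>0$ be a symmetric function of $U_1,\ldots,U_k$ such that changing one argument changes $\log\Gamma$ by at most $1$. Then for $1\le j\le k$ and $\zeta=c_0\min\{1,\log(k/j)\}$,
\[
\|E(\Gamma\mid U_1,\ldots,U_j)\|_{1/(1/2-\zeta)}\le\|\Gamma\|_{1/(1/2+\zeta)} .
\]
\end{lemma}

\begin{proof}[\bf Proof]
Put $\Gamma_i\equiv E(\Gamma\mid U_1,\ldots,U_i)$ and $\xi\equiv\Gamma_i/\Gamma_{i-1}$. Let $E_i$ denote integration over $U_i$ alone. Then $E_i\xi=1$ and $e^{-1}\le\xi\le e$. Write $\Ent Y=EY\log Y-EY\log EY$, and $\Ent_i$ for the same with $E_i$. For $3/2\le q\le3$, Taylor's formula gives
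\[
\Ent_i\xi^q\le E_i(\xi^q\log\xi^q-\xi^q+1)\le CE_i(\xi-1)^2\le C(E_i\xi^q-1).
\]
Entropy is subadditive, $\Ent Y\le\sum_mE\Ent_mY$ \citep[Chapter 4]{BLM}, and $\Gamma_i$ is symmetric. Hence
\[
\frac{\Ent\Gamma_i^q}{E\Gamma_i^q}\le Ci\Big(1-\frac{E\Gamma_{i-1}^q}{E\Gamma_i^q}\Big)\le C_0\,i\log\frac{\|\Gamma_i\|_q}{\|\Gamma_{i-1}\|_q},
\]
with $C_0$ universal. The function $r\mapsto\log\|\Gamma_i\|_{1/r}$ is convex, and its derivative at $r'=1/q$ is $-\Ent\Gamma_i^q/E\Gamma_i^q$. Its tangent line at $r'$ therefore shows that
\[
\|\Gamma_{i-1}\|_{1/r'}\le\|\Gamma_i\|_{1/r}\quad\text{if }\tfrac13\le r'\le r\le\tfrac23\text{ and }r-r'\le1/(C_0i).
\]
Iterate from $i=k$ down to $i=j+1$, and use $\sum_{j<i\le k}1/i\ge\frac12\log(k/j)$.
\end{proof}

\section{Some comparisons and connections}

For sums of bounded i.i.d.\ variables with mean zero and variance one, Kolmogorov's test for the boundary $\phi_n\sqrt n$ uses the series $\sum n^{-1}\phi_ne^{-\phi_n^2/2}$; see \cite{Erd} and \cite{Fel}. In the critical range its terms are of order $n^{-1}p_n\log(e/p_n)$, where $p_n$ is the probability of a crossing at time $n$. Theorem~\ref{T1} thus has the classical form, although $\Delta_n$ is not a sum and need not have a limit distribution.

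Lemma~\ref{L3} follows the first-crossing argument of L\'evy and Ottaviani. Lemma~\ref{L4} is a discrete form of the argument of \cite{Gross}. The use of bounded increments of $\log\Gamma$ is familiar from \cite{BL}, and \cite{NPY} prove a restricted hypercontractive inequality for monotone Poisson functionals. The monotone weight in the proof of Lemma~\ref{L1}(b) is an empirical version of the cone argument in Lemma 3 of \cite{DWW}.

Even without (R1) and (R2), little is lost. For every $f$ and every $\delta_n\downarrow0$, with $p_n=P(|\Delta_n|>\delta_n)$,
\begin{equation}\label{near}
\sum_n\frac{p_n\log\log n}{n}<\infty\quad\Longrightarrow\quad
|\Delta_n|\le\Big(1+\frac1{\log\log n}\Big)\delta_n\ \text{ eventually, a.s.}
\end{equation}
Indeed, Step 3 shows that $\delta_n\ge r_n/8$ eventually. Repeat Step 2 with $\gamma=1/4$, $K'=3$ and $x_k=\max\{x_0,kI(\delta_k),\log\log k\}$. The enlarged boundary at $j\in{\cal B}_i$ is at least $\delta_k(1+\gamma(k-j)/j)$ for all $k\in{\cal B}_{i+1}$. The series $\sum x_ke^{-3x_k}/k$ converges. So does $\sum x_kp(k,\delta_k)/k$, by hypothesis where $x_k\le6\log\log k$ and by Lemma~\ref{L1}(b) elsewhere.

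\section{Proof for the exponential bounds}\label{sec:bounds}

\begin{proof}[\bf Proof of Lemma \ref{L1}]
(a) For an interval $J$ let $\Omega_j(J)$ be the supremum of $|\nu_j|$ over its subintervals. Condition on the number of points in $J$ and apply the Dvoretzky--Kiefer--Wolfowitz inequality. Together with the binomial moment generating function this gives $Ee^{\lambda n\Omega_n(J)}\le Ce^{C\lambda^2n|J|}$ for $0\le\lambda\le1$. Since $(\nu_j)_j$ is a reverse martingale, Doob's inequality yields
\begin{equation}\label{osc}
P\Big(\sup_{j\ge n}\Omega_j(J)>y\Big)\le C\exp\Big(-\frac{cny^2}{|J|+y}\Big).
\end{equation}
Apply this to the intervals $\{u\in(0,1):|u-\theta|\le2^iy/a\}$, $i\ge0$, with $2^{i-1}y$ in place of $y$. The resulting bound is $C\sum_ie^{-c2^inay}$, which gives (a).

(b) Let $t$ be $0$ or $\theta_1-\theta$, and put $s_0\equiv s+t\le\theta_1$. We show that for small $\eta$ and $\delta\le\delta_0$,
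\begin{equation}\label{far}
P(\text{there is a witness $v\ge\theta+t$ at some time }j\ge n)\le C\exp\Big(-\frac{(1-3\eta)n\delta^2s_0}{2(1-s_0)}\Big).
\end{equation}
For $t=0$ this implies (b), by (\ref{s}).

The weight $\lambda_v\equiv\delta^{-1}(\mu_\delta)_+1_{(0,\theta]}+1_{(\theta,v]}$ is non-decreasing on $(0,v]$ with values in $[0,1]$. Apart from its values at countably many fixed points, it is a mixture of the indicators $1_{(u,v]}$, $u\le\theta$. So a witness $v$ at time $j$ satisfies
\[
\int\lambda_v\,d\nu_j\ge\int\lambda_v\mu_\delta\ge\delta(s+v-\theta).
\]
For a small $\beta>0$ define $v_i$ by $s+v_i-\theta=s_i\equiv s_0(1+\beta)^i$. If $v_i\le v\le v_{i+1}$, then
\[
\int\lambda_{v_i}\,d\nu_j\ge(1-\eta)\delta s_i\qquad\text{or}\qquad\Omega_j\big([v_i,v_{i+1}]\cap(0,1)\big)>\eta\delta s_i .
\]
We have $\int\lambda_{v_i}^2=s_i\le\int\lambda_{v_i}$, so $\Var\lambda_{v_i}(U_1)\le s_i(1-s_0)$. Bernstein's inequality holds uniformly in $j\ge n$, by Doob's inequality as above. It bounds the probability of the first alternative by
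\[
\exp\Big(-\frac{(1-\eta)^2n\delta^2s_i}{2(1-s_0)+2\delta/3}\Big)\le\exp\Big(-\frac{(1-3\eta)n\delta^2s_i}{2(1-s_0)}\Big).
\]
By (\ref{osc}), the second has probability at most $C\exp(-c\eta^2n\delta^2s_i/(\beta+\eta\delta))$. This obeys the same bound, up to the factor $C$, when $\beta$ and $\delta$ are small. Summing over $i$ gives (\ref{far}).

(c) We first find a fixed $\beta\in(0,1)$ and a function $\phi$ on $(0,1)$ with
\[
\int\phi=0,\quad|\phi|\le C\delta,\quad\phi\ge\mu_\delta+\beta\delta\ \text{on }(0,\theta],\quad
\tfrac12\int\phi^2\le(1+\eta/2)I((1+\eta)\delta).
\]
If $h=0$, take $\beta=\eta/3$, $\lambda\equiv(\mu_\delta+2\beta\delta)_+1_{(0,\theta]}$ and $\phi\equiv\lambda-\int\lambda$. Then $\int\lambda=o(\delta)$, and the properties follow from (\ref{s}) and (\ref{shift}).

If $h>0$, let $h'\equiv\min(h+\beta,\theta)$. Put $\phi\equiv(1+\beta)\delta$ on $(\theta-h',\theta]$ and $\phi\equiv-(1+\beta)\delta h'/(1-h')$ elsewhere. For small $\delta$ we have $\mu_\delta\le-c$ on $(0,\theta-h']$. Also $\int\phi^2=(1+\beta)^2\delta^2h'/(1-h')$. So the properties follow from (\ref{s}) when $\beta$ is small.

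Now let the $U_i$ have density $g=1+\sigma\psi$, where
\[
\psi\equiv\phi+K'\delta\big(1_{J_0}-(\ell/|R|)1_R\big)
\]
and $K'$ is a large constant. For small $\delta$ we have $1/2\le g\le2$. Under $g$, $\nu_n(J)$ has mean $\int_J\psi$. Part (a), applied after the probability integral transform, gives $M^-\le K_1\kappa$ with probability at least $7/8$, where $K_1$ does not depend on $K'$. By (\ref{adm}), $D_n(\theta,\theta+\ell)$ has mean at least $(K'-C)c_1\kappa$ and variance at most $2\kappa^2$. For large $K'$ it therefore exceeds $(K+K_1)\kappa$ with probability at least $7/8$.

Under $g$ the log-likelihood ratio $\Lambda\equiv\sum_{i\le n}\log g(U_i)$ has mean $(\frac12+O(\delta))n\int\psi^2$ and variance at most $Cn\int\psi^2$. Moreover $n\int(\psi-\phi)^2\le C$. By Chebyshev's inequality,
\[
\Lambda\le(1+\eta)nI((1+\eta)\delta)+C
\]
with probability at least $7/8$. All three events hold together with probability at least $1/2$, and then $\Phi_n>K\kappa$. Changing back to the uniform law gives (c).

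(d) With $t=\theta_1-\theta$, choose $H'$ and $H''$ such that
\[
\frac{h}{2(1-h)}<H'<H''<\frac{h+t}{2(1-h-t)} .
\]
Then apply (c) and (\ref{far}) with small $\eta$, using (\ref{s}).
\end{proof}

\begin{example}
Suppose that $f(t_0+s)-f(t_0)\sim-b\sign(s)|s|^\alpha$ as $s\to0$, with $b,\alpha>0$. Then
\[
V_\pm(\delta)\sim\frac{2\alpha^2\,b^{-1/\alpha}\,\delta^{2+1/\alpha}}{(\alpha+1)(2\alpha+1)} .
\]
So {\rm(R2)} holds, $\eps_n^\pm/r_n\to\infty$, and almost surely
\[
\limsup_{n\to\infty}\pm\Big(\frac n{\log\log n}\Big)^{\frac\alpha{2\alpha+1}}\Delta_n
=\Big(\frac{(\alpha+1)(2\alpha+1)}{\alpha^2}f(t_0)b^{1/\alpha}\Big)^{\frac\alpha{2\alpha+1}} .
\]
For $\alpha=1$ this is (\ref{DWW}), now requiring a derivative only at the point $t_0$.
\end{example}

\begin{example}
For the uniform density on $(0,1)$ we have $h_+=t_0$ and $V_+(\delta)=t_0\delta^2$. Hence $\limsup(n/(2\log\log n))^{1/2}\Delta_n=((1-t_0)/t_0)^{1/2}$ almost surely. For $-\Delta_n$ the constant is the reciprocal.
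\end{example}

\begin{example}
If $f(t_0+s)-f(t_0)=-\sign(s)/\log(1/|s|)$ for small $s$, then $\log V_\pm(\delta)\sim-1/\delta$. Hence $\limsup|\Delta_n|\log n=1$ almost surely.
\end{example}

\section{A counterexample for monotone boundaries}\label{sec:counter}

One would like Theorem~\ref{T1} to hold for every $f$ and every $\delta_n\downarrow0$. This fails when the boundary stays at the height of a long flat piece of $f$. A crossing then requires a Brownian path to remain positive for a long time, and this event decorrelates quickly as $n$ grows. Its capacity on Wiener space was studied by \cite{CKS}.

\begin{prop}
There are a non-increasing density $f$, positive and continuous at $t_0$, and a sequence $\delta_n\downarrow0$ such that $\Sigma<\infty$ but $P(\Delta_n>\delta_n\ \text{i.o.})=1$.
\end{prop}

\begin{proof}[\bf Proof]
\emph{A Gaussian estimate.} Let $W_r(w)$, $r\ge0$, be a Brownian sheet, two-sided in $w$. For large $\rho$ put
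\[
\Psi_r\equiv\sup_{w\ge0}\{W_r(w)-rw\}-\sup_{0\le w\le1+\rho^2}\{W_r(-w)+r\min(w,1)\}.
\]
The first supremum is exponential with mean $1/2$. Let $\xi_r$ be this supremum minus $W_r(-1)+r$. Then $\Psi_r\ge0$ requires an independent Brownian motion with variance parameter $r$, started at $\xi_r$, to stay non-negative for time $\rho^2$. By the reflection principle,
\begin{equation}\label{one}
P(\Psi_r\ge0)\le C/\rho\quad(r\ge1),\qquad P(\Psi_r>0)\ge c/\rho\quad(1\le r\le2).
\end{equation}

Let $N\equiv\lfloor(\log\rho)^{3/2}\rfloor$, and let $r<r'$ be points of the grid $\{1+m/N:1\le m\le N\}$. If $\Psi_r>0$ and $\Psi_{r'}>0$, then after a linear change of coordinates a standard planar Brownian motion stays for time $\rho^2$ in a wedge of angle
\[
\alpha=\pi-\arctan\sqrt{(r'-r)/r}\in[3\pi/4,\ \pi-c/\sqrt N].
\]
Its starting point $z$ satisfies $|z|\le C\sqrt N(|\xi_r|+|\xi_{r'}|)$. It fails to reach radius $\rho/\log\rho$ by time $\rho^2$ with probability at most $Ce^{-c\log^2\rho}$. By the conformal map $z\mapsto z^{\pi/\alpha}$, it reaches that radius before leaving the wedge with probability at most $C(|z|\log\rho/\rho)^{\pi/\alpha}$. Hence
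\[
P(\Psi_r>0,\Psi_{r'}>0)\le C\rho^{-1}(\log\rho)^3\exp\big(-c(\log\rho)^{1/4}\big).
\]
For large $\rho$, Bonferroni's inequality and (\ref{one}) now give
\begin{equation}\label{union}
P\Big(\max_{1\le m\le N}\Psi_{1+m/N}>0\Big)\ge c\rho^{-1}(\log\rho)^{3/2}.
\end{equation}

\emph{The density.} Take $\sigma=1$ and $\theta=1/2$. We specify $\varphi$, which determines $f$ through $F^{-1}(u)=\int_0^u1/\varphi$. For $i\ge i_0$, with $i_0$ large, let $\rho_i\equiv i(\log i)^{5/2}$. Small positive numbers $l_i,d_i,1/K_i$ will be chosen inductively, subject to
\[
(1+\rho_i^2)l_i<l_{i-1},\qquad l_i\le1/\rho_i,\qquad K_id_i\le d_{i-1}/K_{i-1},
\]
where $l_{i_0-1}=1/2$ and $d_{i_0-1}=K_{i_0-1}=1$. Put $\varphi=1+d_i$ on the $i$th \emph{step} $(\theta-(1+\rho_i^2)l_i,\theta-l_i]$, and $\varphi=1+d_i/K_i$ between this step and the next. Put $\varphi=2$ to the left of the first step and $\varphi=1$ on $[\theta,1)$. Let $n_i\equiv\lceil1/(l_id_i^2)\rceil$, which we also require to exceed $2n_{i-1}$. Set $\delta_n\equiv d_i$ for $n_i\le n<n_{i+1}$.

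Whatever the later choices, $\mu_{d_i}/d_i$ equals $1$ to the right of $\theta$ and $1+O(1/K_i)$ on $(\theta-l_i,\theta]$. It vanishes on the $i$th step and is at most $-(K_i-1)/2$ further left. Keep $i$ fixed, let $l_i,d_i,1/K_i\to0$, and let $n/n_i\to r\ge1$. Donsker's theorem in the coordinate $w=(u-\theta)/l_i$ gives, at level $d_i$,
\[
nd_i\sup_{v\ge\theta}\inf_{u\le\theta}D_n(u,v)\rightarrow_d\Psi_r ,
\]
jointly for finitely many $r$. Here Lemma~\ref{L1}(a), applied at $\theta$ and at the left end of the step, controls the two tails. The first $2n_{i-1}$ observations affect the left side by at most $2n_{i-1}d_i\to0$. By (\ref{one}) and (\ref{union}) we can therefore choose the parameters so that
\begin{gather*}
P(\Delta_n>d_i)\le C/\rho_i\quad\text{for }n_i\le n\le n_i\log^2\rho_i,\\
P\big(\Delta_n>d_i\text{ for some }n\in[n_i,2n_i]\ \big|\ X_1,\ldots,X_{2n_{i-1}}\big)\ge c\rho_i^{-1}(\log\rho_i)^{3/2}.
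\end{gather*}
The last bound is of order $1/(i\log i)$. So $\Delta_n>\delta_n$ infinitely often, by L\'evy's conditional Borel--Cantelli lemma.

On the other hand, $I_+(d_i)\ge cl_id_i^2$ and $I_-(d_i)\ge cd_i^2$. For $n\ge n_i$, Lemma~\ref{L1}(b) gives $P(\Delta_n>d_i)\le Ce^{-cn/n_i}$ and $P(\Delta_n<-d_i)\le Ce^{-c\rho_in/n_i}$. Altogether,
\[
\Sigma\le C+C\sum_i\rho_i^{-1}\log\rho_i\,\log\log\rho_i<\infty .\qedhere
\]
\end{proof}

\section{Some corollaries}

Let $a_1\approx-2.3381$ be the largest zero of the Airy function. By Corollary 3.4 of \cite{Gro89}, the density of $\ZZ$ is asymptotic to a constant times $z\exp(-\frac23z^3+2^{1/3}a_1z)$ as $z\to\infty$. Hence
\begin{equation}\label{tail}
z^3P(\ZZ>z)\asymp\chi(z)\equiv z^2\exp\big(-\tfrac23z^3+2^{1/3}a_1z\big)\quad\text{for }z\ge1 .
\end{equation}
This makes the test explicit under a weak condition on the remainder, which holds for example if $f'$ is H\"older continuous near $t_0$.

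\begin{col}
Suppose that $f(t_0)>0$, $f'(t_0)<0$, and
\[
f(t_0+s)=f(t_0)+f'(t_0)s+O\big(|s|/\log\log(1/|s|)\big)\quad\text{as }s\to0 .
\]
Let $Z_n$ be as in (\ref{Zn}) and let $z_n\uparrow\infty$. Then $P(Z_n>z_n\ \text{i.o.})$ is $0$ or $1$ according as
\[
\sum_n\frac{z_n^2}{n}\exp\Big(-\frac23z_n^3+2^{1/3}a_1z_n\Big)
\]
converges or diverges. The same holds for $-Z_n$. In particular, almost surely,
\[
\limsup_{n\to\infty}\frac{\frac23Z_n^3-2^{1/3}a_1Z_n-\log\log n}{\log\log\log n}=\frac53,\qquad
\limsup_{n\to\infty}z_n^*(Z_n-z_n^*)=2^{-2/3}a_1 .
\]
\end{col}

\begin{proof}[\bf Proof]
Take $f(t_0)=1$, $b\equiv|f'(t_0)|$ and $\delta=(4b/n)^{1/3}z$. We first show that, for a large constant $z_0$ and all large $n$,
\begin{equation}\label{md}
p(n,\delta)\asymp P(\ZZ>z)\quad\text{uniformly for }z_0\le z\le2(\log\log n)^{1/3}.
\end{equation}
These pairs are admissible. Let $Y(w)\equiv n^{-1/2}W(w)-\delta w-bw^2/2$ and $\Phi\equiv\sup_{w\ge0}Y-\sup_{w\le0}Y$. Brownian scaling gives $P(\Phi>0)=P(\ZZ>z)$.

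Fix a large $T$. For $|w|\le T\delta$ we have $\mu_\delta(\theta+w)=\delta+bw+O(\delta/\log\log n)$. Since $\delta^2/\kappa=4bz^3$, the integral of the error over this window is $O(\kappa)$. By monotonicity of $\mu_\delta$, for $|w|\ge T\delta$,
\[
\int_\theta^{\theta+w}\mu_\delta\ge\frac{bT}4\delta|w|\ge\frac{bT^2}8\delta^2+\frac{bT}8\delta|w| .
\]
The same holds for $\delta w+bw^2/2$. Apply Lemma~\ref{L1}(a) and its Brownian analogue. For large $T$, with probability at least $1-Ce^{-z^3}$, points outside the window contribute to none of the four suprema in $\Phi_n$ and $\Phi$.

By \cite{KMT}, the uniform empirical process can be coupled with a Brownian bridge so that their uniform distance is at most $Cn^{-1/2}\log n$ with probability at least $1-1/n$. Write the bridge as $W_0(u)-uW_0(1)$, and take $W(w)=\sigma(W_0(\theta+w)-W_0(\theta))$ on the window. When $|W_0(1)|\le\log n$, the resulting error in $D_n$ on the window is $O(n^{-1}\log n+n^{-1/2}\delta\log n)=o(\kappa)$. So for some constant $K$ we have $P(|\Phi_n-\Phi|>K\kappa)\le Ce^{-z^3}$, and thus
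\[
P(\Phi_n>K\kappa)-Ce^{-z^3}\le P(\ZZ>z)\le P(\Phi_n\ge-K\kappa)+Ce^{-z^3}.
\]
Lemma~\ref{L2} and (\ref{tail}) now give (\ref{md}). In this range, therefore, $p\log(e/p)\asymp\chi(z)$ for $p=p(n,\delta)$.

Replacing $z_n$ by $\min\{z_n,2(\log\log n)^{1/3}\}$ does not affect the convergence of the series. By Example~1 it does not affect the event either. We may also assume that $z_n\ge z_0$ for all $n$. The divergent case then follows from Theorem~\ref{T1}(iii).

In the convergent case let $z_n'\equiv\min_{k\le n}z_k(n/k)^{1/6}\in[z_0,z_n]$. The corresponding boundary satisfies (R1). For large $z_0$ the function $z^{12}\chi(z)$ decreases on $[z_0,\infty)$, so
\[
\chi(z_n')\le\max_{k\le n}(k/n)^2\chi(z_k)\le2n^{-2}\sum_{m\le n}m\chi(z_m).
\]
Hence $\sum\chi(z_n')/n<\infty$, and Theorem~\ref{T1}(iii) applies again.

For the last two assertions, define $z_n$ by $\frac23z_n^3-2^{1/3}a_1z_n=\log\log n+\alpha\log\log\log n$. The series converges if and only if $\alpha>5/3$, and $z_n^*(z_n-z_n^*)\to2^{-2/3}a_1$ for every $\alpha$.
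\end{proof}

As in \cite{DWW}, the results carry over to the distribution $G$ in the representation of $f$ as a scale mixture of uniform densities. Here $G(t_0)=F(t_0)-t_0f(t_0)$, and its estimator is $\widehat G_n(t_0)=\widehat F_n(t_0)-t_0\widehat f_n(t_0)$, where $\widehat F_n$ is the least concave majorant of $\FF_n$.

\begin{col}
If $f$ is positive and continuous at $t_0$, and is not constant in any neighborhood of $t_0$, then $\limsup|\widehat G_n(t_0)-G(t_0)|/\eps_n=t_0$ almost surely.
\end{col}

\begin{proof}[\bf Proof]
Marshall's inequality $\|\widehat F_n-F\|_\infty\le\|\FF_n-F\|_\infty$ and Chung's LIL give $\|\widehat F_n-F\|_\infty=O((n^{-1}\log\log n)^{1/2})$ almost surely. This is $o(\eps_n)$, because $I_\sigma(\delta)=o(\delta^2)$ for at least one sign. Now apply Theorem~\ref{T2}.
\end{proof}

\section{A further problem}

Our one-sided lower bounds require the boundary to be at least of order $r_n$. This costs nothing for $|\Delta_n|$. It does leave open the upper limit of $\Delta_n$ when $f$ is much steeper to the right of $t_0$ than to the left, so that $\eps_n^+=o(r_n)$. In that case, as in Section~\ref{sec:counter}, a crossing forces a nearly driftless path to keep its sign over many scales. Is there a weight, replacing $\log(e/p_n)$ and explicit in terms of $f$, that gives an exact test in both situations?

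\end{document}
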